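\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\nn{\nonumber}
\def\f{\frac}
\def\tf{\tfrac}
\def\lp{\ell_{\rm Pl}}
\def\dd{{\rm d}}
\def\del{\partial}
\def\ga{\gamma}
\def\la{\lambda}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\Ki{K^{\rm int}}
\def\Hg{\mathcal{H}_{\rm grav}}
\def\mS{\mathcal{S}}
\def\mD{\mathcal{D}}
\def\mN{\mathcal{N}}
\def\mR{\mathcal{R}}
\def\mT{\mathcal{T}}

\begin{document}

\title{Lattice Loop Quantum Cosmology: Exact Constraints and Controlled Effective Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a loop quantization of scalar cosmological perturbations, on a lattice of interacting cells, in which the constraints are implemented exactly. In the existing lattice model the gauge is fixed, and the constraints are preserved only to first order and only on nearly homogeneous states with large cells. Here the lapse and shift are arbitrary, the scalar and diffeomorphism constraints are self-adjoint operators that commute with no restriction on the states, and the physical Hilbert space is obtained explicitly. We then prove that, in sharply peaked states, the quantum perturbations obey the holonomy-corrected effective equations. The error bound does not depend on the number of cells, and it holds through the bounce and past horizon crossing. In these states every cell bounces, and the energy density near the bounce is at most the critical density, up to a correction that vanishes for large cells. The results extend to tensor modes.
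\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

In loop quantum cosmology (LQC), the big bang of the flat Friedmann-Lema\^itre-Robertson-Walker space-time is replaced by a bounce at the critical density $\rho_c$ \cite{APS}. With a massless scalar field the homogeneous model is soluble \cite{Boj07, ACS}, and the accuracy of its effective equations is well understood \cite{Taveras, RWE}. Contact with observations requires perturbations, and here the link between the quantum and effective theories is much weaker.

Holonomy-corrected effective equations for linear perturbations were found by requiring the classical constraint algebra to close \cite{WE11, CMBG, CBGV}. To supply a quantum theory behind them, Wilson-Ewing introduced lattice LQC \cite{WE12}, building on the kinematics of \cite{Boj06}. Space is divided into homogeneous cells, each cell is loop quantized, and neighbouring cells are coupled. The main result of \cite{WE12} is that the scalar and diffeomorphism constraints commute weakly with the Hamiltonian. This holds to first order in the perturbations, for the one lapse that preserves the longitudinal gauge, and on nearly homogeneous states whose cells are much larger than the Planck volume. Physical states solve the constraints only approximately, and self-adjointness is assumed. The accuracy of the effective equations, the persistence of the bounce and the bound on the density were left as open questions.

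Later work has gone in other directions. The separate universe approach keeps the loop quantization of the cells but drops their couplings, which confines it to super-horizon modes \cite{WE15}. It has recently been extended to tensor modes at the effective level \cite{JWE}. The dressed metric \cite{AAN} and hybrid \cite{CMM} approaches include gradients, and the constraints of \cite{CMM} are Abelian, but in both the perturbations are Fock quantized. In loop quantum gravity, anomaly-free constraints have been constructed for the Euclidean theory \cite{Var}. Perturbation equations have also been derived from the semiclassical limit of a path integral, with the constraints solved classically using dust \cite{HLL}. We know of no loop quantization of coupled cosmological perturbations with exact constraints and a proven effective limit.

In this paper we give one, and the two main results are the following. First, there are self-adjoint scalar and diffeomorphism constraints on the lattice that commute exactly, for every lapse and shift, and whose linearization in the longitudinal gauge is the theory of \cite{WE12}. Second, in sharply peaked states the Heisenberg operators satisfy the effective equations up to an error which is of higher order in the amplitude and independent of the number of cells.

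The first result rests on undoing the gauge fixing and writing all of the constraints as unitary transforms of momenta. That strategy comes from parametrized field theory \cite{Kuchar}, and it underlies the Abelianization in \cite{CMM}. What is needed here is a transformation that exists exactly on the polymer Hilbert space and gives the right linear theory. The second result follows from moment estimates in the tradition of Hepp \cite{Hepp}; see \cite{ALN} for estimates on oscillator lattices that are uniform in the volume. Such estimates usually grow exponentially with time, and we use the expansion of the background to avoid this.

Our Hamiltonian is not the operator of \cite{WE12}, whose constraints, as we will see, cannot be made first class by adding higher order terms. As in that paper, terms beyond second order in the Hamiltonian are not fixed by linear perturbation theory, and we make a definite choice for them. The model also contains one homogeneous shear mode.

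The classical constraints are constructed in Sec.~\ref{s.cl}, and they are quantized and solved in Sec.~\ref{s.qm}. The effective equations are derived in Sec.~\ref{s.eff}, and Sec.~\ref{s.dis} contains a discussion. Throughout, $\lp=\sqrt{G\hbar}$, $\ga$ is the Barbero-Immirzi parameter, $\la^2=4\sqrt3\pi\ga\lp^2$ is the area gap and $\rho_c=3/(8\pi G\ga^2\la^2)$. The matter is a massless scalar field $\varphi$.

\section{Lattice Perturbations Without Gauge Fixing}
\label{s.cl}

We divide a three-torus into $Z^3$ cubical cells labelled by $z$. A bar denotes the average over the cells, $\nabla_a$ is the forward difference, and $\Delta$ is the nearest-neighbour Laplacian with unit spacing.\footnote{A wider stencil is used in \cite{WE12} to avoid anomalies, and it could be used here too. We only need $\Delta$ to be symmetric, of finite range and zero on constants. For the comparison with the longitudinal gauge it must also be invertible on the modes considered.}

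\subsection{The Longitudinal Gauge}
\label{ss.long}

We rescale the variables $(\nu,b,\varphi,\pi_\varphi)$ of \cite{WE12} to
\be
n=\f{\nu}{2\la Z^3},\qquad \beta=\la b,\qquad \phi=\sqrt{12\pi G}\,\varphi,\qquad
p=\f{\pi_\varphi}{\hbar Z^3\sqrt{12\pi G}} .
\ee
In units of $1/\hbar$, the brackets in each cell are $\{\beta,n\}=\{\phi,p\}=1$. A cell has volume $4\pi\ga\la\lp^2|n|$ and density $\rho_c\,p^2/n^2$. With $g=3^{-5/3}\ga^2$, the effective constraints of \cite{WE12} are
\be \label{old-con}
\f{p^2}{n}-n\sin^2\beta+2g\,n^{-2/3}\Delta n\approx0,\qquad n\nabla_a\beta+p\nabla_a\phi\approx0 .
\ee
With the lapse $N=4/3-n/(3\bar n)$ and time measured in units of $\ga\la/3$, the equations of motion are
\begin{align}
\dot\beta&=-\f N2\Big(\sin^2\beta+\f{p^2}{n^2}\Big), & \dot n&=Nn\sin\beta\cos\beta,\nn\\
\dot\phi&=Np/n, & \dot p&=g\,n^{1/3}\cos2\beta\,\Delta\phi . \label{old-eom}
\end{align}
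All of these are meant to first order in the perturbations.

Let $\tau$ be the background value of $\phi$, measured from the bounce, and write
\be
c=\cosh\tau,\qquad s=1/c,\qquad t=\tanh\tau .
\ee
The background solution is $p=P>0$, $n=Pc$ and $\beta=\beta_o(\tau)$, where $\sin\beta_o=s$ and $\cos\beta_o=t$. Thus $P$ measures the volume of a cell at the bounce. We also define
\be \label{defs}
\Omega=\cos2\beta_o=t^2-s^2,\qquad \ka=\ka_0c^{4/3},\qquad \ka_0=gP^{-2/3},\qquad
Q=\ka^2\Delta^2+\tf13\ka\Delta .
\ee

Now set $n=Pc(1+u)$, $\beta=\beta_o+sy$, $\phi=\bar\phi+f$ and $p=P(1+w)$, where the perturbations have zero mean. The constraints become
\be \label{lin-con}
w-u-ty+\ka\Delta u=0,\qquad y+f=0 .
\ee
With a prime denoting $\dd/\dd\tau$, the equations for $n$ and $\phi$ give $u'=-tu/3+\Omega y$ and $f'=w-4u/3$. Eliminating $y$ and $w$,
\be \label{uf}
u'=-\tf13tu-\Omega f,\qquad f'=-\tf13u-tf-\ka\Delta u .
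\ee
The other two equations of motion follow by differentiating \eqref{lin-con}. We change variables to
\be \label{rs-long}
r=u-tf,\qquad \sigma=-\ka\Delta f ,
\ee
which is invertible on functions of zero mean. Using $\ka'=4t\ka/3$ and $t'=s^2$, the system \eqref{uf} becomes
\be \label{lin}
r'=-t^2\sigma+t\ka\Delta r,\qquad \sigma'=-t\ka\Delta\sigma+Qr .
\ee
These are the effective equations in the form we will use. The comoving curvature perturbation is $r/3$. Eliminating $\sigma$ for $\tau\neq0$ gives the holonomy-corrected Mukhanov-Sasaki equation $(r'/t^2)'=\Omega\ka\Delta r/t^2$.

Since $\{y,u\}=\{f,w\}=1/P$, the bracket between the two constraints \eqref{lin-con} is $-\ka\Delta/P$, which is invertible. They are therefore second class. The value of this bracket on the background depends only on the linearized constraints, so higher order corrections cannot change it. For an exact Dirac quantization the gauge fixing has to be undone.

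\subsection{First Class Constraints}
\label{ss.first}

Outside the longitudinal gauge a scalar mode makes the extrinsic curvature anisotropic, and only the component transverse to the wave vector enters the linearized diffeomorphism constraint \cite{CMBG, AGV}. We therefore give each cell one more canonical pair, $\{\tau_z,e_z\}=1$, and let $\beta_o(\tau_z)$ represent that component. The shear of the cell is $\beta_z-\beta_o(\tau_z)$. Since $n\nabla_a\beta_o(\tau)+p\nabla_a\phi$ linearizes to $P\nabla_a(\phi-\tau)$, we take the diffeomorphism constraints to be
\be \label{D}
D_{z,a}=\nabla_a(\phi-\tau)_z .
\ee

From now on $P$ stands for $\bar p$, and $c,s,t,\beta_o,\Omega,\ka,Q$ are evaluated at $\bar\tau$ and $\bar p$. These two averages play the role that $\bar\nu$ has in \cite{WE12}, with the advantage that they commute with the holonomies and volumes. Writing $\theta_z=\beta_z-\beta_o$ and $\Pi_z=n_z\sin\beta_z$, we define
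\begin{align}
K&=-\sum_z\Pi_z+\Ki, \label{K}\\
\Ki&=\sum_z\Big[\Omega Pc^2(1-\cos\theta_z)-t\ka\sin\theta_z\,(\Delta n)_z+\f{n_z(Qn)_z}{2Pc^2}\Big]. \label{Kint}
\end{align}
The first term in $K$ is the deparametrized Hamiltonian of homogeneous LQC in each cell \cite{Boj07}. The second contains the shear and the spatial curvature, and it vanishes to second order on the background.

The function $K$ will generate the evolution between slices on which $\tau_z$ is constant. By \eqref{D} these are the comoving slices. To treat a general slice, let $d_z=\tau_z-\bar\tau$ and
\be \label{F}
F=\ka\sum_z\big(s\,n_z-\tf12Pt\,\tau_z\big)(\Delta\tau)_z,\qquad
\beta^F_z=\beta_z-\ka s(\Delta\tau)_z .
\ee
Composing the Hamiltonian flows of $F$ and $\sum_zd_z\Pi_z$ gives the canonical transformation
\begin{align}
&\tan\f{\tilde\beta_z}2=e^{d_z}\tan\f{\beta^F_z}2,\qquad
\tilde n_z=n_z\big(\cosh d_z-\sinh d_z\cos\beta^F_z\big),\nn\\
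&\tilde e_z=e_z+\f{\del F}{\del\tau_z}-n_z\sin\beta_z^F+\overline{n\sin\beta^F}. \label{tilde}
\end{align}
It also shifts $\bar\phi$, and it leaves $\tau$, $p$ and $\nabla_a\phi$ unchanged. Note that $\tilde n_z\sin\tilde\beta_z=n_z\sin\beta^F_z$. The scalar constraints are
\begin{align}
C_z&=p_z+\tilde e_z+Z^{-3}K(\tilde\beta,\tilde n)\nn\\
&=p_z+e_z-n_z\sin\beta^F_z+\f{\del F}{\del\tau_z}+Z^{-3}\Ki(\tilde\beta,\tilde n). \label{C}
\end{align}
The first line shows that the $C_z$ commute with each other, because $K$ depends on the $\tau_z$ only through $\bar\tau$. The second shows that they commute with \eqref{D}, because $p_z+e_z$ does and the remaining terms depend only on $\tau,\bar p,\beta,n$.

It remains to check that these constraints describe the right physics. We will show that \emph{their linearization, in the longitudinal gauge, is equivalent to \eqref{old-con} and \eqref{old-eom}.}

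The background of Sec.~\ref{ss.long}, with $\tau_z=\tau$ and $e_z=0$, is a solution because $F$ and $\Ki$ vanish on it to second order. For perturbations of zero mean we have, to first order,
\be
n\sin\beta^F=P(1+u+ty-t\ka\Delta d),\qquad \f{\del F}{\del\tau}=P\ka\Delta(u-td).
\ee
Defining $w$ by $p+e=P(1+w)$, the linearized constraints in an arbitrary gauge are
\be \label{lin-con2}
w-u-ty+\ka\Delta u=0,\qquad d=f .
\ee

Under the flow of $\sum_z(N_zC_z+N_z^aD_{z,a})$ we have $\dot\tau_z=N_z$. Whatever the lapse and shift, $(\tilde\beta,\tilde n)$ evolve with the Hamiltonian $K$ in the time $\bar\tau$. In terms of $\theta=\tilde\beta-\beta_o$ and $r=\tilde n/(Pc)-1$, Hamilton's equations are exactly
\begin{align}
\theta'&=s(1-\cos\theta)-t\sin\theta-t\ka\Delta\sin\theta+sQr, \label{th-eq}\\
r'&=-(1+r)\big[s\sin\theta+t(1-\cos\theta)\big]-\Omega c\sin\theta+t\ka\cos\theta\,\Delta r . \label{r-eq}
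\end{align}
With $\sigma=c\sin\theta$, and since $\Omega+s^2=t^2$, their linearization is \eqref{lin}. By \eqref{tilde}, to first order
\be \label{rs}
r=u-td,\qquad \sigma=y+d-\ka\Delta d .
\ee

The longitudinal gauge is $e=0$ together with vanishing shear, $y+d=0$. It is reached by choosing the lapse so that $d=-(\ka\Delta)^{-1}\sigma$ and using the shift to remove $e$. In this gauge \eqref{lin-con2} reduces to \eqref{lin-con}, and \eqref{rs} reduces to \eqref{rs-long}. Hence \eqref{lin} is equivalent to \eqref{uf}, which proves the claim.

The extension adds no local degree of freedom, but the average shear survives as one global mode. For homogeneous data, \eqref{C} gives $(p+e)^2/n^2=\sin^2\beta-\Omega\,\theta^2$ to second order. At low curvature this has the form of the shear term in the Bianchi I Friedmann equation. The isotropic solutions are those with $\theta=0$.

\section{The Quantum Theory}
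\label{s.qm}

We now quantize \eqref{D} and \eqref{C}. No approximation is made in this section.

\subsection{The Kinematical Hilbert Space}
\label{ss.kin}

Each cell carries the polymer representation
\be
\hat n|n\rangle=n|n\rangle,\qquad \widehat{e^{i\beta}}|n\rangle=|n+1\rangle .
\ee
All of our operators preserve the superselection sector $n\in\mathbb Z+\tf12$. We work in this sector, which contains no state of zero volume. Let $\Hg$ be the tensor product of these spaces over the cells. Its elements can be viewed as antiperiodic functions of the $\beta_z$, with $\hat n_z=-i\del/\del\beta_z$. Hats will be omitted from now on.

Let $\mN=(1+\sum_zn_z^2)^{1/2}$. We write $\mS\subset\Hg$ for the space of vectors with $\|\mN^k\psi\|<\infty$ for all $k$, with the topology given by these norms.

The other two pairs are Schr\"odinger quantized, with $e_z=-i\del/\del\tau_z$ and $\phi_z=i\del/\del p_z$. Since $\bar p$ commutes with every constraint, we may restrict to $\bar p>0$, which is the analogue of the positive frequency sector of \cite{APS}. Thus
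\be
\mathcal H_{\rm kin}=L^2\big(\{(\tau,p):\bar p>0\};\,\Hg\big).
\ee
The constraints will be defined on the dense subspace $\mD$ of smooth, compactly supported functions with values in $\mS$.

\subsection{The Hamiltonian and the Constraint Operators}
\label{ss.ops}

We write $A\circ B=(AB+BA)/2$. The operator $K$ is given by \eqref{K} and \eqref{Kint} with the orderings $\Pi_z=n_z\circ\sin\beta_z$ and $\sin\theta_z\circ(\Delta n)_z$. For each $\tau=\bar\tau$ and $P=\bar p$ it is a symmetric finite difference operator on $\mS$.

We first show that \emph{the equation $i\del_\tau\psi=K\psi$ has a unique unitary propagator $U(\tau,P)$ with $U(0,P)=1$, which maps $\mS$ onto itself and is smooth in $(\tau,P)$ on $\mS$.}

The terms of $K$ that are quadratic in $n$ commute with $\mN$. The terms that contain a shift are at most linear in $n$, and a shift changes $\mN^k$ by at most a multiple of $\mN^{k-1}$. Therefore, locally uniformly in $(\tau,P)$,
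\be \label{comm-est}
\|K\psi\|\le a\|\mN^2\psi\|,\qquad \|[K,\mN^k]\psi\|\le a_k\|\mN^k\psi\| .
\ee
Let $E_j$ be the finite rank projector on $\mN\le j$. For $\psi\in\mS$, solve $i\del_\tau\psi_j=E_jK\psi_j$ with $\psi_j(0)=E_j\psi$. Since $E_j$ commutes with $\mN$ and $K$ is symmetric, the second bound gives
\be \label{growth}
\|\mN^k\psi_j(\tau)\|\le e^{a_k|\tau|}\|\mN^k\psi\| .
\ee
The residual $(1-E_j)K\psi_j$ is then $O(j^{-1}\|\mN^3\psi\|)$. Using the symmetry of $K$ again, the $\psi_j$ form a Cauchy sequence in $\Hg$, and by interpolation with \eqref{growth} also in $\mS$.

The limit solves the equation. Conservation of the norm gives uniqueness, and solving backwards from any time shows that $U$ is onto. The bounds \eqref{growth} hold for any initial time, so Duhamel's formula gives smoothness of $U$ and $U^{-1}$ in $P$. This proves the statement.

The same argument applies to $\Pi_z$, and $F$ is diagonal and linear in $n$. Hence
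\be \label{W}
W=e^{-iF}\exp\Big(i\sum_zd_z\Pi_z\Big)
\ee
is a unitary that preserves $\mS$ and is smooth in $(\tau,p)$. Since $F$ and $\Pi_z$ are first order differential operators in $\beta$, $W$ implements \eqref{tilde} with no quantum corrections:
\be
We^{i\beta_z}W^{-1}=e^{i\tilde\beta_z},\qquad
Wn_zW^{-1}=n_z\circ(\cosh d_z-\sinh d_z\cos\beta_z^F).
\ee
The operator corresponding to \eqref{C} is therefore
\be \label{Cq}
C_z=p_z+e_z-n_z\circ\sin\beta_z^F+\f{\del F}{\del\tau_z}+Z^{-3}\,W\Ki W^{-1},
\ee
while $D_{z,a}$ is given by \eqref{D} as it stands.

\subsection{Anomaly Freedom and Physical States}
\label{ss.phys}

Consider the unitary operator on $\mathcal H_{\rm kin}$
\be
\mT=\exp\Big(-i\sum_zp_z\tau_z\Big)\,W\,U(\bar\tau,\bar p),
\ee
which maps $\mD$ onto itself. We differentiate its factors in turn. The $\Pi_z$ commute with each other, $F$ commutes with its derivatives, and $\del\bar\tau/\del\tau_z=Z^{-3}$, so
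\be
\mT e_z\mT^{-1}=e_z+p_z+\f{\del F}{\del\tau_z}-e^{-iF}(\Pi_z-\bar\Pi)e^{iF}
+W\big(-\bar\Pi+Z^{-3}\Ki\big)W^{-1}.
\ee
The two terms containing $\bar\Pi$ cancel, and $e^{-iF}\Pi_ze^{iF}=n_z\circ\sin\beta_z^F$. The right hand side is thus \eqref{Cq}. Next, $W$ and $U$ depend on $p$ only through $\bar p$, which commutes with $\nabla_a\phi$, and the first factor of $\mT$ sends $\phi_z$ to $\phi_z-\tau_z$. We have shown that on $\mD$
\be \label{conj}
C_z=\mT\,e_z\,\mT^{-1},\qquad D_{z,a}=\mT\,(\nabla_a\phi)_z\,\mT^{-1}.
\ee

A real linear combination of the $e_z$ and $(\nabla_a\phi)_z$ generates a translation of $\tau$, together with a translation of $p$ that fixes $\bar p$. These translations commute and preserve $\mD$. A dense subspace of the domain of a generator is a core if the unitary group preserves it (\cite{RS}, Theorem VIII.11). This gives the first main result.

\emph{For every real lapse and shift, the operator $C[N]+D[\vec N]=\sum_z(N_zC_z+N_z^aD_{z,a})$ preserves $\mD$ and is essentially self-adjoint on it. The relations}
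\be \label{algebra}
\big[C[N],C[M]\big]=\big[C[N],D[\vec M]\big]=\big[D[\vec N],D[\vec M]\big]=0
\ee
\emph{hold exactly on $\mD$, and the unitary groups generated by the constraints commute on all of $\mathcal H_{\rm kin}$.}

No master constraint is needed, and group averaging can be carried out explicitly. For $\Phi\in\mD$, let $\chi_\Phi(P)$ be the integral of $\mT^{-1}\Phi$ over all $\tau$ and over all $p$ with $\bar p=P$. By \eqref{conj}, averaging the inner product of $\Phi$ and $\Phi'$ over the gauge group $\mathbb R^{2Z^3-1}$ gives a constant times $\int\dd P\,\langle\chi_\Phi(P)|\chi_{\Phi'}(P)\rangle$. Hence
\be \label{phys}
\mathcal H_{\rm phy}=L^2(\mathbb R_+,\dd P;\,\Hg),\qquad
\Psi(\tau,p)=e^{-i\sum_zp_z\tau_z}\,W\,U(\bar\tau,\bar p)\,\chi(\bar p),
\ee
where $\Psi$ is the solution of the constraints labelled by $\chi\in\mathcal H_{\rm phy}$.

Any self-adjoint operator $O$ on $\Hg$ and any slice $\{\tau_z\}$ define a Dirac observable $(WU)^{-1}O(WU)$ acting on $\chi$. In particular, the volume of a cell has the same discrete spectrum on every slice. The evolution between two slices is unitary and does not depend on the intermediate slices. On comoving slices $W=1$, and up to a phase the state is $U(\tau,P)\chi(P)$.

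\section{Effective Equations}
\label{s.eff}

We now show that the quantum dynamics is described by \eqref{lin}. We fix $P\ge1$ and a unit vector $\psi\in\mS$, and study $\psi(\tau)=U(\tau)\psi$. For a superposition of values of $P$ the estimates apply to each value.

Choose any constant $\ka_*>0$. We work in the interval of times where
\be \label{window}
\ka(\tau)\le\ka_* .
\ee
Far from the bounce, a mode with $-\Delta=k^2$ is inside the horizon when $\ka k^2\gg1$, so this interval can extend well past horizon crossing. Below, $C$ denotes a constant that depends only on $\ka_*$, and $C_T$ may also depend on a time $T$. Neither depends on $Z$, $P$, $g$ or $\psi$.

\subsection{Sharply Peaked States}
\label{ss.peak}

For an operator $X$ we write $X'=\del_\tau X+i[K,X]$. We set $r_z=n_z/(Pc)-1$ and $\sigma_z=c\sin\theta_z$ as before. The part of $K$ that is quadratic in $n$ does not depend on $\beta$, so the quantum equations have the classical form. Explicitly, $a(\theta_z)'=(\del_\theta a)\circ\theta_z'$ for any smooth periodic function $a$, with $\theta'_z$ given by \eqref{th-eq}, and $r_z'$ is given by \eqref{r-eq} with symmetrized products.

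We call the operators
\be
\xi_z=e^{i\theta_z}-1,\qquad \xi_z^\dagger,\qquad q_z=s\,r_z
\ee
letters. A word of length $k$ is a product of $k$ letters, taken from any cells and in any order. The letters satisfy
\be \label{letters}
1-\cos\theta=\tf12\xi\xi^\dagger,\qquad
\sin\theta=\f{\xi-\xi^\dagger}{2i}=\f{1+e^{-i\theta}}{2i}\,\xi,\qquad
[q,a(\theta)]=-\f{is^2}{P}\del_\theta a .
\ee
Let $m_k(\tau)$ be the largest value of $\|X\psi(\tau)\|$ over words $X$ of length $k$, with $m_0=1$. We say that $\psi$ is \emph{$\ep$-peaked} if
\be \label{peaked}
m_k(0)\le\ep^k\quad\text{for }k\le4,\qquad P^{-1/2}\le\ep\le1 .
\ee

Such states exist on every lattice. Take a normalized smooth function $\chi_0$ supported in $[-1,1]$, and form the product over the cells of
\be
P^{1/4}e^{in_z^*\beta_z}\,\chi_0\big(\sqrt P(\beta_z-\beta_z^*)\big),
\ee
where $n_z^*\in\mathbb Z+\tf12$, $|n_z^*/P-1|\le\delta$ and $|\beta^*_z-\pi/2|\le\delta$. Each letter acts on $\chi_0$ as a differential operator whose coefficients, with all their derivatives, are $O(\delta+P^{-1/2})$. So \eqref{peaked} holds with $\ep=O(\delta+P^{-1/2})$, uniformly in $Z$.

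The key estimate is that \emph{an $\ep$-peaked state satisfies}
\be \label{moments}
m_k(\tau)\le C\ep^k,\qquad k\le4,
\ee
\emph{throughout the interval \eqref{window}.} To prove this, we use \eqref{letters} to write \eqref{th-eq} and \eqref{r-eq} as
\be \label{letter-eq}
\xi'=-\tf t2(1+e^{i\theta})\,\xi+\mR,\qquad
q'=-t(2-\cos\theta)\,q-\Omega\,\f{1+e^{-i\theta}}{2i}\,\xi+\mR .
\ee
Here $\mR$ stands for a sum of a bounded number of terms of the form $(s+\ka)\,a\,Y$ or $s^2P^{-1}a$. In these terms $Y$ is a letter, and $a$ is a trigonometric polynomial in the angles of nearby cells, with bounded degree and coefficients. The terms of the second form come from reordering. The equation for $\xi^\dagger$ has the same form, with the conjugate coefficient.

Let $\tau\ge0$, and let $X$ be a word of length $k$ containing $j$ letters of type $q$. Apply the product rule to $X'$, and move every coefficient function to the far left. By \eqref{letters}, each commutator that arises removes one letter $q$ and gives a factor $s^2/P$. There are then four kinds of terms:
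\begin{enumerate}
\item A term $AX$, where $A$ is a function of the angles with ${\rm Re}\,A\le-jt$. It comes from the first terms in \eqref{letter-eq}.
\item $j$ words of length $k$, each multiplied by a function of modulus at most $|\Omega|$.
\item Words of length $k$ with coefficients $O(s+\ka)$.
\item Words of length $l<k$ with coefficients $O(s^2P^{l-k})$.
\end{enumerate}
The number of terms does not depend on $Z$.

We have $\del_\tau\|X\psi(\tau)\|^2=2\,{\rm Re}\langle X\psi(\tau)|X'\psi(\tau)\rangle$. The function $m_k$ is a maximum over finitely many words. It is therefore locally Lipschitz, and at almost every time its derivative can be computed from a maximizing word. For such a word,
\be \label{gron}
\del_\tau m_k\le j(|\Omega|-t)\,m_k+C(s+\ka)\,m_k+Cs^2\sum_{l<k}P^{l-k}m_l .
\ee
Now $|\Omega|-t\le1-t\le s^2$. Thus the damping due to the expansion cancels the only source that does not decay.

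For $0\le\tau\le\tau_1$ we have $c(\tau)\le2e^{\tau-\tau_1}c(\tau_1)$, and therefore
\be \label{ints}
\int_0^{\tau_1}(1+\tau_1-\tau)\,\ka\,\dd\tau\le C\ka(\tau_1),\qquad
\int_0^{\tau_1}(1+\tau_1-\tau)\,c\,\dd\tau\le Cc(\tau_1).
\ee
Since also $\int_0^\infty s\,\dd\tau=\pi/2$, all the coefficients in \eqref{gron} have integrals bounded above by $C$. Gr\"onwall's inequality and induction on $k$, with $P^{-1}\le\ep$, give \eqref{moments}. For $\tau\le0$ the same argument applies to $-\del_\tau$, with $|t|$ in place of $t$.

It is not essential to impose \eqref{peaked} at the bounce. Ignoring signs in the argument above gives $|\del_\tau m_k|\le C\sum_{l\le k}P^{l-k}m_l$. A state that is peaked at a time $-T$ in the contracting phase is therefore peaked at $\tau=0$, with $\ep$ replaced by $C_T\ep$.

\subsection{Error Bounds}
\label{ss.err}

Let $x=(r,\sigma)$, and let $x^H(\tau)=U(\tau)^{-1}x(\tau)U(\tau)$ be the corresponding Dirac observables. Let $L(\tau,\tau_0)$ be the matrix that propagates the effective equations \eqref{lin}, and set $L(\tau)=L(\tau,0)$. The second main result is the following.

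\emph{For every $\ep$-peaked state, every cell $z$ and every time in the interval \eqref{window},}
\be \label{main}
\Big\|\big(x^H(\tau)-L(\tau)\,x(0)\big)_z\,\psi\Big\|\le C\big[(1+\tau^2)\,\ep^2+\ep^3\cosh\tau\big].
\ee

To see this, separate the linear terms in the exact operator equations,
\begin{align}
r'&=-t^2\sigma+t\ka\Delta r-\sin\theta\circ q-t(1-\cos\theta)\circ(1+r+\ka\Delta r),\nn\\
\sigma'&=-t\ka\Delta\sigma+Qr+(1-\cos\theta)\circ(\cos\theta+t\sigma+t\ka\Delta\sigma-Qr). \label{rem}
\end{align}
We have $r=cq$ and $\sigma=c(\xi-\xi^\dagger)/2i$. By \eqref{letters}, each nonlinear term is a sum of words of length two with bounded functions on their left, and of words of length three with coefficients $O(c)$. By \eqref{moments}, its norm on $\psi(\tau)$ is at most $C(\ep^2+c\,\ep^3)$. The vectors $x_z^H(\tau)\psi$ therefore solve \eqref{lin} with a source of this size.

Next we bound the propagator. For a solution of \eqref{lin} and $0\le\tau\le\tau_1$, let
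\be
E=\max_z|r_z|+2(1+\tau_1-\tau)\max_z|\sigma_z| .
\ee
The derivative of the weight dominates the contribution of $-t^2\sigma$, and every other term in \eqref{lin} carries a factor of $\ka$. So $E'\le C(1+\tau_1-\tau)\ka E$ almost everywhere. By \eqref{ints}, the sum of the absolute values along any row of $L(\tau_1,\tau)$ is at most $C(1+\tau_1-\tau)$.

Duhamel's formula now bounds the left hand side of \eqref{main} at the time $\tau_1$ by
\be
C\int_0^{\tau_1}(1+\tau_1-\tau)(\ep^2+c\,\ep^3)\,\dd\tau ,
\ee
and \eqref{ints} gives \eqref{main}. Negative times are treated in the same way.

In the interval \eqref{window}, $c\le(\ka_*/g)^{3/4}P^{1/2}$. For fixed $g$ and fluctuations of the minimal size $\ep=O(P^{-1/2})$, the error is thus $O(P^{-1}\ln^2P)$, which is much smaller than $\ep$. Since \eqref{main} bounds the norm of a vector, it controls two-point functions as well as expectation values. The effective equations therefore also propagate the quantum fluctuations correctly.

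Near the bounce the gradient terms have size $\ka_0\ep$, which can be smaller than $\ep^2$. As this is where $\Omega$ differs from one, a finer estimate is needed to test their holonomy correction. Let $K_0$, $U_0$ and $L_0$ denote $K$, $U$ and $L$ for $g=0$, when the cells are decoupled. Define $x^o(\tau)=U_0(\tau)x(0)U_0(\tau)^{-1}$, which would be conserved if there were no gradients. We claim that \emph{for times in \eqref{window} with $|\tau|\le T$,}
\be \label{fine}
\Big\|\big(U^{-1}x^o(\tau)U-L_0(\tau)^{-1}L(\tau)\,x(0)\big)_z\,\psi\Big\|\le C_T\,\ka_0\,\ep^2 .
\ee
The error is now smaller than $\ka_0\ep$ by a factor of $\ep$.

The operator $K_0$ is a sum of first order differential operators, one in each cell, so $U_0$ implements the classical flow exactly. For $g=0$ the flow of \eqref{th-eq} and \eqref{r-eq} is independent of $P$, is affine in $r$, and fixes $\theta=r=0$. Each component of $x_z^o$ therefore has the form $a_0(\theta_z,\tau)+a_1(\theta_z,\tau)\circ r_z$, where $a_0$ and $a_1$ are smooth and independent of $P$. It has no constant term, and its linear part is $(L_0^{-1}x)_z$.

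Next, $(x^o)'=i[K-K_0,x^o]$ is computed from the terms containing $\ka$ in \eqref{th-eq} and \eqref{r-eq}. It equals $\ka$ times a bounded number of products, each made of smooth functions of single angles and at most two factors of $r$. Every such function can be written as
\be
a(\theta)=a(0)+\del_\theta a(0)\sin\theta+a_2(\theta)\,\xi\xi^\dagger
\ee
with $a_2$ smooth. Each term beyond the linear ones can then be reordered into a bounded function times a word of length two. Reordering costs $O(P^{-1})\le O(\ep^2)$ on $\psi(\tau)$.

Let $B$ be the part of the coefficient matrix of \eqref{lin} that contains $\ka$. The linear terms of $(x^o)'$ are $L_0^{-1}Bx$, and $x$ equals $L_0x^o$ up to terms of second order. By \eqref{moments},
\be
\big\|\big((x^o)'-L_0^{-1}BL_0\,x^o\big)_z\,\psi(\tau)\big\|\le C_T\,\ka_0\,\ep^2 .
\ee
The propagator of $L_0^{-1}BL_0$ is $L_0^{-1}L$, so Duhamel's formula gives \eqref{fine}.

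\subsection{The Bounce and the Energy Density}
\label{ss.bounce}

Combining \eqref{main} with the bound on $L$ gives
\be \label{volume}
\Big\|\Big(\f{n_z}{P\cosh\tau}-1\Big)\psi(\tau)\Big\|
\le C\big[(1+|\tau|)\,\ep+(1+\tau^2)\,\ep^2+\ep^3\cosh\tau\big].
\ee
For fixed $g$ and $\ep=O(P^{-1/2})$, the volume of every cell follows the bouncing trajectory with relative error $O(P^{-1/2}\ln P)$. This holds from densities of order $\rho_c/P$ before the bounce to the same densities after it.

We now turn to the density. The diffeomorphism invariant form of the scalar field momentum is $p_z+e_z$. On a comoving slice, \eqref{Cq} sets it equal to
\be
\pi_z=\Pi_z-\ka P(\Delta r)_z-Z^{-3}\Ki ,
\ee
and we define the density operator by $\rho_z=\rho_c\,\pi_zn_z^{-2}\pi_z$.

Either $|r_z|\le\tf12$, in which case $|n_z|\ge P/2$, or else $|n_z|^{-1}\le2\le8r_z^2$. For any $\Phi\in\mS$ this gives
\be \label{inv}
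\|n_z^{-1}\Phi\|\le2P^{-1}\|\Phi\|+8\|r_z^2\Phi\| .
\ee
We apply this to the three terms of $\pi_z\psi(\tau)$, for $|\tau|\le T$. For the first, $n_z^{-1}\Pi_z=\sin\beta_z+\tf i2n_z^{-1}\cos\beta_z$, which contributes at most $1+C_T\ep^2$. The second contributes at most $C_T\ka_0(\ep+P\ep^3)$. The third is $P$ times an average of words of length two with bounded coefficients, and it contributes at most $C_T(\ep^2+P\ep^4)$. Since $P\ep^2\ge1$,
\be \label{density}
\sqrt{\langle\rho_z\rangle/\rho_c}\le1+C_T\,P\ep^3(\ep+\ka_0).
\ee
For fixed $g$ and $\ep=O(P^{-1/2})$, this is $\langle\rho_z\rangle\le\rho_c\,[1+O(1/P)]$ in every cell.

\subsection{Tensor Modes}
\label{ss.tensor}

The amplitude of each tensor polarization is gauge invariant at linear order, and we treat it as a real field on the lattice. For each polarization and each cell, introduce an integer flux $l_z$ and a holonomy $e^{i\alpha_z}$ that shifts it by one. Add to $\Ki$ the term
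\be
\sum_z\Big[-t\,l_z\circ\sin\alpha_z+\omega Pc^2(1-\cos\alpha_z)-\f{\ka\,l_z(\Delta l)_z}{2Pc^2}\Big],
\ee
where $\omega(\tau)$ is a fixed smooth function with $|\omega|\le1+s^2$. When the $l_z$ are included in $\mN$, \eqref{comm-est} still holds, and so do all the results of Sec.~\ref{s.qm}.

With $h=l/(Pc)$, the exact equations are
\be \label{tens}
\alpha'=-t\sin\alpha-s\ka\Delta h,\qquad h'=-t\,h\circ(1-\cos\alpha)-\omega c\sin\alpha .
\ee
These are \eqref{th-eq} and \eqref{r-eq} with some terms deleted, and with $Q$ and $\Omega$ replaced by $-\ka\Delta$ and $\omega$. The new letters $e^{\pm i\alpha}-1$ and $sh$ obey \eqref{letter-eq} with $\omega$ in place of $\Omega$. Since $|\omega|-|t|\le2s^2$, the bound \eqref{moments} holds for words in all of the letters.

For $\varsigma=c\sin\alpha$, the analogue of \eqref{rem} is
\be
h'=-\omega\varsigma-t(1-\cos\alpha)\circ h,\qquad
\varsigma'=-\ka\Delta h+(1-\cos\alpha)\circ(t\varsigma+\ka\Delta h).
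\ee
The bound on the propagator only needs $|\omega|\le2$. Hence \eqref{main} and \eqref{fine} hold for $(h,\varsigma)$, with the effective equation
\be
(h'/\omega)'=\ka\Delta h .
\ee
For $\omega=\Omega=1-2\rho/\rho_c$ this is the tensor equation of \cite{CBGV}. For $\omega=1+s^2=1+\rho/\rho_c$, its long wavelength limit is the equation of \cite{JWE}. Each of them therefore has an exactly anomaly-free lattice quantization, and our construction does not choose between them.

\section{Discussion}
\label{s.dis}

The constraints of \cite{WE12} can only be imposed approximately because the longitudinal gauge makes them second class. Restoring the shear of each cell gives a first class system with the same linear dynamics. This system can be quantized exactly, using the holonomies and volumes of the cells. The constraint algebra \eqref{algebra} and the physical Hilbert space \eqref{phys} require neither small perturbations nor large cells.

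For this model we have also answered the questions that \cite{WE12} left to numerical work. The effective equations hold with the errors \eqref{main} and \eqref{fine}, the cells bounce according to \eqref{volume}, and the density obeys \eqref{density}. These bounds concern local observables and do not deteriorate as the number of cells grows. They include the gradient couplings, so modes can be followed from inside the horizon, through the bounce, and back inside the horizon.

Several limitations remain. The constraints are in Abelian form, and their second order part is a lattice average. Their higher order terms are not claimed to agree with general relativity, so the model should not be used to compute non-Gaussianities. The interaction does not exactly preserve the orientation of a cell, although \eqref{volume} bounds the probability of a reversal in peaked states. Finally, the error bounds are useful only when $P\gg1$. The quantum theory is consistent for Planck-sized cells, but we have not shown that it is semiclassical there, nor that it has a continuum limit.

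A natural next step is to include a potential for the scalar field. The argument of Sec.~\ref{s.qm} accommodates any symmetric $\Ki$ that depends smoothly on $(\bar\tau,\bar p)$ and has the structure leading to \eqref{comm-est}. With a potential, however, $\bar p$ is no longer conserved, and another background constant of motion would have to take its place.

\begin{thebibliography}{99}

\bibitem{APS} A.~Ashtekar, T.~Paw{\l}owski and P.~Singh, ``Quantum nature of the big bang: Improved dynamics,'' Phys.\ Rev.\ D {\bf 74}, 084003 (2006), arXiv:gr-qc/0607039.

\bibitem{Boj07} M.~Bojowald, ``Large scale effective theory for cosmological bounces,'' Phys.\ Rev.\ D {\bf 75}, 081301 (2007), arXiv:gr-qc/0608100.

\bibitem{ACS} A.~Ashtekar, A.~Corichi and P.~Singh, ``Robustness of key features of loop quantum cosmology,'' Phys.\ Rev.\ D {\bf 77}, 024046 (2008), arXiv:0710.3565.

\bibitem{Taveras} V.~Taveras, ``Corrections to the Friedmann equations from LQG for a universe with a free scalar field,'' Phys.\ Rev.\ D {\bf 78}, 064072 (2008), arXiv:0807.3325.

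\bibitem{RWE} C.~Rovelli and E.~Wilson-Ewing, ``Why are the effective equations of loop quantum cosmology so accurate?,'' Phys.\ Rev.\ D {\bf 90}, 023538 (2014), arXiv:1310.8654.

\bibitem{WE11} E.~Wilson-Ewing, ``Holonomy corrections in the effective equations for scalar mode perturbations in loop quantum cosmology,'' Class.\ Quant.\ Grav.\ {\bf 29}, 085005 (2012), arXiv:1108.6265.

\bibitem{CMBG} T.~Cailleteau, J.~Mielczarek, A.~Barrau and J.~Grain, ``Anomaly-free scalar perturbations with holonomy corrections in loop quantum cosmology,'' arXiv:1111.3535.

\bibitem{CBGV} T.~Cailleteau, A.~Barrau, J.~Grain and F.~Vidotto, ``Consistency of holonomy-corrected scalar, vector and tensor perturbations in loop quantum cosmology,'' arXiv:1206.6736.

\bibitem{WE12} E.~Wilson-Ewing, ``Lattice loop quantum cosmology: Scalar perturbations,'' Class.\ Quant.\ Grav.\ {\bf 29}, 215013 (2012), arXiv:1205.3370.

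\bibitem{Boj06} M.~Bojowald, ``Loop quantum cosmology and inhomogeneities,'' Gen.\ Rel.\ Grav.\ {\bf 38}, 1771 (2006), arXiv:gr-qc/0609034.

\bibitem{WE15} E.~Wilson-Ewing, ``Separate universes in loop quantum cosmology: Framework and applications,'' arXiv:1512.05743.

\bibitem{JWE} I.~Javed and E.~Wilson-Ewing, ``The separate universes approach for tensor perturbations in loop quantum cosmology,'' arXiv:2612.44339.

\bibitem{AAN} I.~Agullo, A.~Ashtekar and W.~Nelson, ``An extension of the quantum theory of cosmological perturbations to the Planck era,'' arXiv:1211.1354.

\bibitem{CMM} L.~Castell\'o Gomar, M.~Mart\'in-Benito and G.~A.~Mena Marug\'an, ``Gauge-invariant perturbations in hybrid quantum cosmology,'' arXiv:1503.03907.

\bibitem{Var} M.~Varadarajan, ``Anomaly free quantum dynamics for Euclidean LQG,'' arXiv:2205.10779.

\bibitem{HLL} M.~Han, H.~Li and H.~Liu, ``Manifestly gauge-invariant cosmological perturbation theory from full loop quantum gravity,'' Phys.\ Rev.\ D {\bf 102}, 124002 (2020), arXiv:2005.00883.

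\bibitem{Kuchar} K.~Kucha\v{r}, ``Dirac constraint quantization of a parametrized field theory by anomaly-free operator representations of spacetime diffeomorphisms,'' Phys.\ Rev.\ D {\bf 39}, 2263 (1989).

\bibitem{Hepp} K.~Hepp, ``The classical limit for quantum mechanical correlation functions,'' Commun.\ Math.\ Phys.\ {\bf 35}, 265 (1974).

\bibitem{ALN} L.~Amour, P.~L\'evy-Bruhl and J.~Nourrigat, ``Dynamics and Lieb-Robinson estimates for lattices of interacting anharmonic oscillators,'' arXiv:0904.2717.

\bibitem{AGV} D.~Artigas, J.~Grain and V.~Vennin, ``Hamiltonian formalism for cosmological perturbations: The separate-universe approach,'' arXiv:2110.11720.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis} (Academic Press, 1980).

\end{thebibliography}

\end{document}
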